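# Optimal Wasserstein rates for the homogenized nonlinear filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the filtering problem for a fully coupled two time scale diffusion whose slow noise may be degenerate. For bounded Lipschitz coefficients we bound the Wasserstein distance between the slow marginal of the optimal filter and the homogenized filter by $C\sqrt\varepsilon\,|\log\varepsilon|^{1/\alpha-1/2}$, where $\alpha$ is the recurrence exponent of the fast motion. This rate is optimal, even for smooth coefficients. If $\alpha\ge1$ and the slow covariance is dominated by its average, the rate is $\sqrt\varepsilon$ and the drifts may grow linearly. A version in the bounded Lipschitz distance covers linear models.

## 1. Introduction

A nonlinear filter computes the conditional law of a hidden signal from noisy observations, at a cost that grows rapidly with the dimension of the signal. If only the slow components of a multiscale signal are of interest, it is natural to average out the fast ones and run the filter of the smaller model. This paper determines the size of the resulting error, measured as a distance between probability measures.

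The signal $(X,Z)$ and the observation $Y$ solve
$$
\begin{aligned}
dX_t&=b(X_t,Z_t)\,dt+\sigma(X_t,Z_t)\,dV_t,\\
dZ_t&=\varepsilon^{-1}f(X_t,Z_t)\,dt+\varepsilon^{-1/2}g(X_t,Z_t)\,dW_t,\\
dY_t&=h(X_t,Z_t)\,dt+dB_t,\qquad Y_0=0 .
\end{aligned}\tag{1.1}
$$
Let $\pi^{\varepsilon,x}_t$ be the conditional law of $X_t$. Let $\pi^0_t$ be the filter of the averaged model, fed with the same observations. Imkeller, Namachchivaya, Perkowski and Yeong (2013), cited below as INPY, proved that
$$\|\pi^{\varepsilon,x}_T(\varphi)-\pi^0_T(\varphi)\|_{L^q}\le C\sqrt\varepsilon\,\|\varphi\|_{C^4_b}.$$
They assume bounded coefficients with up to eight bounded derivatives in $x$ and four in $z$, and the recurrence condition $f(x,z)\cdot z\le-c|z|^\alpha$ for large $|z|$. Their estimate treats one test function at a time, and mollifying a Lipschitz function gives only the rate $\varepsilon^{1/8}$. They point out that linear models are excluded, and they leave open whether a rate survives under weaker conditions.

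The natural strengthening would be the rate $\sqrt\varepsilon$ for all Lipschitz test functions at once, assuming only Lipschitz coefficients. We show that this is false in general, we find the correct rate, and we give a large class of models for which it is true. Precise statements are in Theorems 3.1 and 3.2.

**Theorem.** *Keep the recurrence, ellipticity and moment conditions of INPY, and let the coefficients be bounded and Lipschitz. Then for all $q\ge1$, $T>0$ and small $\varepsilon$,*
$$\Big(\mathbb E\sup_{t\le T}W_1(\pi^{\varepsilon,x}_t,\pi^0_t)^q\Big)^{1/q}\le C\sqrt\varepsilon\,|\log\varepsilon|^{\frac1\alpha-\frac12}.$$
*For every $\alpha\in(0,1]$ this rate is optimal, even among smooth coefficients. If $\alpha\ge1$ and $\sigma\sigma^*$ is at most a multiple of its average, the logarithm can be dropped.*

Section 2 formulates the problem and reviews earlier work. Section 3 states the main results and introduces a smoothed filter. Section 4 represents the smoothed filter as the filter of a model without fast variables. Section 5 collects estimates for the fast motion. The upper bounds are proved in Section 6 and their optimality in Section 7.

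## 2. Formulation of the multiscale filtering problem

Under $\mathbb Q$, let $(V,W,B)$ be a standard Brownian motion independent of $(X_0,Z_0)$. The processes $X,Z,Y$ take values in $\mathbb R^m,\mathbb R^n,\mathbb R^d$. We write $a=\sigma\sigma^*$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The symbol $|\cdot|$ denotes the Euclidean or Frobenius norm.

For $y\in\mathbb R^m$, the frozen fast generator
$$\mathcal L_F^y=f(y,\cdot)\cdot\nabla_z+\tfrac12gg^*(y,\cdot):\nabla_z^2$$
has semigroup $P^y_u$ and invariant law $\mu^y$. Put $\bar b(y)=\mu^y(b(y,\cdot))$, define $\bar a$ and $\bar h$ in the same way, and let $\bar\sigma=\bar a^{1/2}$.

Let $(\mathcal Y_t)$ be the filtration of $Y$, and let $\pi_t$ denote conditional expectation given $\mathcal Y_t$. Put
$$D_t=\exp\Big(\int_0^th\cdot dY-\frac12\int_0^t|h|^2ds\Big),\qquad d\mathbb P=D_T^{-1}d\mathbb Q .$$
Under $\mathbb P$ the process $Y$ is a Brownian motion independent of the signal, and
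$$\pi^{\varepsilon,x}_t(\varphi)=\frac{\mathbb E_{\mathbb P}[\varphi(X_t)D_t\mid\mathcal Y_t]}{\mathbb E_{\mathbb P}[D_t\mid\mathcal Y_t]}.$$
The homogenized filter $\pi^0$ is given by the same formula with $X$ and $h$ replaced by $X^0$ and $\bar h(X^0)$. Here $X^0$ is the diffusion with coefficients $\bar b,\bar\sigma$, started from the law of $X_0$ and independent of $Y$ under $\mathbb P$.

We use the filtering equation in the following form (Liptser and Shiryaev, 2001, Theorem 8.1). Let $h$ be bounded, and let $H$ be a square integrable semimartingale with drift $H'$ and $d\langle H,B\rangle=H''dt$. Then
$$d\pi_t(H)=\pi_t(H')\,dt+\big(\pi_t(Hh)-\pi_t(H)\pi_t(h)+\pi_t(H'')\big)\cdot dI_t,\tag{2.1}$$
where $I$ is the innovation Brownian motion.

The distance $W_1(\mu,\nu)$ is the supremum of $|\mu(\varphi)-\nu(\varphi)|$ over $1$-Lipschitz $\varphi$. The distance $d_{BL}\le W_1$ is the supremum over $\|\varphi\|_{BL}:=\|\varphi\|_\infty+\mathrm{Lip}(\varphi)\le1$.

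Convergence of the filter without a rate goes back to Kushner (1990) and to Kleptsina, Liptser and Serebrovski (1997). Beeson, Namachchivaya and Perkowski (2020) extended the rate of INPY to correlated noise, again for $C^4_b$ test functions and smooth bounded coefficients. Their 2022 paper allows an intermediate time scale and proves convergence in probability. Qiao (2019) treats fixed test functions when $\sigma$ does not depend on $z$. Zhang and Zhou (2026) obtain dimension dependent rates in $d_{BL}$ for discrete block observations, with smooth coefficients and nondegenerate slow noise. For the signal alone and nondegenerate slow noise, Röckner, Sun and Xie (2019) give weak rates for Hölder coefficients.

Our proof borrows several ideas. Replacing coefficients by conditional expectations is due to Gyöngy (1986) and Brunick and Shreve (2013). Legoll and Lelièvre (2010), Duong et al. (2018) and Hartmann, Neureither and Sharma (2020) combine this with entropy dissipation to bound coarse-graining errors. Anugu and Borkar (2025) also study averaging through the conditional law of the fast variable. Differentiating the Fisher information along a diffusion is the method of Bakry and Émery (1985). To our knowledge, the new element is a closed pair of inequalities for a band-limited smoothing of the filter, Lemmas 6.1 and 6.4. It requires no ellipticity of the slow noise and no density for the initial law.

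## 3. The smoothed filter and the main results

We always make the following two assumptions.

**(H$_{\rm Lip}$)** The functions $b,\sigma,f,g,h$ are globally Lipschitz, $\sigma$ and $g$ are bounded, and $gg^*$ is uniformly positive definite. The law of $(X_0,Z_0)$ does not depend on $\varepsilon$ and has moments of every order.

**(H$_{\rm stat}$)** For some $\alpha\in(0,2]$ and $c,M_0>0$,
$$f(x,z)\cdot(z-z^*(x))\le-c|z-z^*(x)|^\alpha\qquad\text{whenever }|z-z^*(x)|\ge M_0 .$$
Here $z^*=0$ if $\alpha<2$, and $z^*$ is any Lipschitz function if $\alpha=2$.

In addition we assume one of the following conditions, and define the rate $\omega$ accordingly.

**(A)** $\alpha\ge1$ and $a(x,z)\le C\bar a(x)$ for all $x,z$. Then $\omega(\varepsilon)=\sqrt\varepsilon$.

**(B)** $\alpha\le1$ and $b,f,h$ are bounded. Then $\omega(\varepsilon)=\sqrt\varepsilon\,|\log\varepsilon|^{1/\alpha-1/2}$.

Every model of INPY satisfies (B), since a bounded $f$ forces $\alpha\le1$. The inequality in (A) holds if $\sigma$ does not depend on $z$, or if $a$ is uniformly elliptic. More generally, it holds if $\sigma=s(x)\varsigma(x,z)$ with $\varsigma\varsigma^*$ bounded above and below. Linear models with a stable fast drift matrix and $gg^*>0$ satisfy (A) with $\alpha=2$, after a linear change of $z$.

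**Theorem 3.1.** *Assume* (H$_{\rm Lip}$), (H$_{\rm stat}$), *and* (A) *or* (B). *For $T>0$ and $q\ge1$ there are $C,\varepsilon_0>0$ such that the following hold for $\varepsilon\le\varepsilon_0$.*

1. *If $h$ is bounded, then $\big(\mathbb E_{\mathbb Q}\sup_{t\le T}W_1(\pi^{\varepsilon,x}_t,\pi^0_t)^q\big)^{1/q}\le C\omega(\varepsilon)$.*
2. *Under* (A), *with $h$ possibly unbounded, $\sup_{t\le T}\mathbb E_{\mathbb Q}\,d_{BL}(\pi^{\varepsilon,x}_t,\pi^0_t)^2\le C\varepsilon$.*

**Theorem 3.2.** *Both rates are optimal, already for $h=0$.*

1. *There is a linear model satisfying* (A) *with $d_{BL}(\pi_1^{\varepsilon,x},\pi_1^0)\ge c\sqrt\varepsilon$ for small $\varepsilon$.*
2. *Let $\alpha\in(0,1]$, and let $0<\tilde\omega(\varepsilon)=o(\sqrt\varepsilon\,|\log\varepsilon|^{1/\alpha-1/2})$. There is a model with $m=n=2$ and $C_b^\infty$ coefficients that satisfies* (H$_{\rm Lip}$), (H$_{\rm stat}$), (B) *and*
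$$\limsup_{\varepsilon\to0}\ d_{BL}(\pi_1^{\varepsilon,x},\pi_1^0)/\tilde\omega(\varepsilon)=\infty .$$

We now introduce the main object of the proof. Let $\tau$ be a large constant in case (A), and a large multiple of $|\log\varepsilon|^{(2-\alpha)/\alpha}$ in case (B). Its value is fixed in Section 6. Put
$$\delta=\varepsilon\tau,\qquad r=\sqrt{K\delta},$$
where $K\ge1$ is a large constant. Thus $r$ is a multiple of $\omega(\varepsilon)$.

Let $M=m+12$. Take a real, even, nonzero Schwartz function $\psi$ on $\mathbb R^m$ with compactly supported Fourier transform. Let $\gamma$ be the probability density proportional to $\psi^2*\langle\cdot\rangle^{-M}$. Then
$$\gamma\asymp\langle\cdot\rangle^{-M},\qquad|\nabla^k\gamma|\le C_k\gamma,\qquad\gamma*\gamma\le C\gamma .$$
Since $\hat\gamma$ has compact support, $\gamma=\eta*\gamma$ for some Schwartz function $\eta$. With $\gamma_r=r^{-m}\gamma(\cdot/r)$, define
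$$[F]_t(y)=\pi_t\big(F(X_t,Z_t)\gamma_r(y-X_t)\big),\qquad p_t=[1]_t=\gamma_r*\pi_t^{\varepsilon,x}.$$
The properties of $\gamma$ give
$$|\nabla^k[F]|\le C_kr^{-k}[|F|],\qquad p(y+rv)\le C\langle v\rangle^Mp(y),\tag{3.1}$$
$$\nabla^k[F](y)=r^{-k}\int\nabla^k\eta(v)\,[F](y-rv)\,dv.\tag{3.2}$$

Let $N$ have density $\gamma$ and be independent of everything else. Then $\hat b=[b]/p$, $\hat a=[a]/p$ and $\hat h=[h]/p$ are the conditional expectations of $b,a,h$ given $\mathcal Y_t$ and $X_t+rN=y$. We measure their distance from the averaged coefficients by
$$e_t=\int p_t\big(|\hat b-\bar b|^2+|\hat h-\bar h|^2+|\hat a^{1/2}-\bar\sigma|^2\big)dy,\qquad\mathcal E_t=\int_0^te_s\,ds .$$

Constants $C,c$ never depend on $\varepsilon$ or $K$, and $\varepsilon$ is taken small depending on $K$. When the initial condition is a point $(x_0,z_0)$, they do not depend on it either. In that case $C_0$ denotes any quantity of the form $C(1+|x_0|+|z_0|)^k$.

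**Proposition 3.3.** *Let $h$ be bounded and let the initial condition be a point. If $K$ is large enough, then $\mathbb E\,\mathcal E_T\le C_0r^2$. In case* (A) *the constants do not depend on $\|h\|_\infty$.*

This estimate comes from two inequalities. The conditional law of $Z_t$ is close to $\mu^y$ unless $p_t$ has large second derivatives in the directions of the slow noise. Those derivatives are controlled by the dissipation of Fisher information, up to an error involving $e_t$. For large $K$ the two inequalities close.

## 4. Probabilistic representation of the smoothed filter

In this section $h$ is bounded. We use that $\bar b,\bar\sigma,\bar h$ are Lipschitz, which is proved in Proposition 5.4.

**Proposition 4.1.** *On some filtered probability space there are a Brownian motion $(\hat V,\hat B)$ and a solution of*
$$d\hat X=\hat b\,dt+\hat a^{1/2}d\hat V,\qquad d\hat Y=\hat h\,dt+d\hat B,$$
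*such that $(\hat X_t,\hat Y_{\cdot\wedge t})$ has the law of $(X_t+rN,Y_{\cdot\wedge t})$ for every $t$. The coefficients are evaluated at $\hat X_t$ and at the path of $\hat Y$ up to time $t$.*

*Proof.* Theorem 3.6 of Brunick and Shreve (2013) concerns an Itô process with integrable drift and covariance, and a state obtained from it by a continuous updating function. It provides a weak solution whose drift and covariance are the conditional expectations of the original ones given the state. The state of this solution has the original law at every fixed time.

Apply it to $(X-X_0,Y)$ with state $(X_t+rN,t,Y_{\cdot\wedge t})$, which is admissible by their Examples 3.2 and 3.5. The conditional covariance is $\mathrm{diag}(\hat a,I)$. ∎

**Proposition 4.2.** *For $k\ge2$,*
$$\Big\|\sup_{t\le T}W_1(\pi_t^{\varepsilon,x},\pi_t^0)\Big\|_{L^k}\le C\big(r+\|\mathcal E_T\|_{L^k}^{1/2}\big).$$
*Moreover $\sup_{t\le T}\mathbb E\,d_{BL}(\pi_t^{\varepsilon,x},\pi^0_t)^2\le C(r^2+\mathbb E\,\mathcal E_T)$, with a constant independent of $\|h\|_\infty$.*

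*Proof.* We work on the space of Proposition 4.1 and regard both filters as functionals of $\hat Y$, which has the law of $Y$. Write $\hat\pi_t$ for conditional expectation given $\hat Y_{\cdot\wedge t}$.

Enlarge the initial $\sigma$-field so that $(\bar X_0,\hat X_0)$ has the law of $(X_0,X_0+rN)$. Solve $d\bar X=\bar b(\bar X)dt+\bar\sigma(\bar X)d\hat V$, and put
$$\Delta=\hat X-\bar X,\qquad\zeta=\bar h(\bar X)-\hat h,\qquad\Lambda_t=\exp\Big(\int_0^t\zeta\cdot d\hat B-\frac12\int_0^t|\zeta|^2ds\Big).$$
After the change of measure with density $\Lambda_T$, the pair $(\bar X,\hat Y)$ follows the averaged model. Hence, with $\tilde\Lambda_t=\Lambda_t/\hat\pi_t(\Lambda_t)$,
$$\pi^0_t(\varphi)=\hat\pi_t\big(\varphi(\bar X_t)\tilde\Lambda_t\big),\qquad\int\varphi\,p_t\,dy=\hat\pi_t\big(\varphi(\hat X_t)\big).$$

Let $\Sigma_t=\hat\pi_t\big(|\Delta_t|^2+(\sqrt{\Lambda_t}-1)^2\big)$. In the conditional $L^2$ norm, $\tilde\Lambda^{1/2}$ is the normalization of $\Lambda^{1/2}$, so $\|\tilde\Lambda^{1/2}-1\|\le2\|\Lambda^{1/2}-1\|$. Factor $\tilde\Lambda-1=(\tilde\Lambda^{1/2}-1)(\tilde\Lambda^{1/2}+1)$ and apply Cauchy–Schwarz. Since $W_1(p_t,\pi_t^{\varepsilon,x})\le Cr$, we obtain
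$$d_{BL}\le C(r+\Sigma_t^{1/2}),\qquad W_1\le Cr+C\Sigma_t^{1/2}\big(1+\hat\pi_t(|\bar X_t|^2)+\pi_t^0(|x|^2)\big)^{1/2}.\tag{4.1}$$

Let $\mathsf e_t$ be the expression in parentheses in the definition of $e_t$, evaluated at $\hat X_t$. Then $\hat\pi_t(\mathsf e_t)=e_t$. Both $|\zeta|^2$ and the drift of $|\Delta|^2$ are at most $C(|\Delta|^2+\mathsf e)$. By Gronwall's lemma, $\mathbb E|\Delta_t|^2\le C(r^2+\mathbb E\,\mathcal E_T)$. Also
$$\mathbb E(\sqrt{\Lambda_t}-1)^2=2(1-\mathbb E\sqrt{\Lambda_t})\le-\mathbb E\log\Lambda_t=\tfrac12\mathbb E\int_0^t|\zeta|^2ds .$$
This proves the second claim.

For the first claim, Itô's formula gives
$$d(\sqrt\Lambda-1)^2=\tfrac14\sqrt\Lambda\,|\zeta|^2dt+(\Lambda-\sqrt\Lambda)\,\zeta\cdot d\hat B .$$
The process $\zeta$ is bounded, and
$$\sqrt\Lambda\le2+(\sqrt\Lambda-1)^2,\qquad|\Lambda-\sqrt\Lambda|\le|\sqrt\Lambda-1|+(\sqrt\Lambda-1)^2 .$$
By (2.1), the drift of $\Sigma$ is therefore at most $C(\Sigma+e)$, and its diffusion coefficient has norm at most $C(\Sigma+\sqrt{\Sigma e})$.

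Put $\Sigma_t^*=\sup_{s\le t}\Sigma_s$. After localization, the Burkholder–Davis–Gundy inequality yields
$$\|\Sigma^*_t\|_{L^k}\le Cr^2+C\|\mathcal E_T\|_{L^k}+C\Big(\int_0^t\|\Sigma_s^*\|_{L^k}^2ds\Big)^{1/2}+\tfrac12\|\Sigma_t^*\|_{L^k}.$$
Thus $\|\Sigma_T^*\|_{L^k}\le C(r^2+\|\mathcal E_T\|_{L^k})$.

The supremum in $t$ of the last factor in (4.1) has all moments. This follows from Doob's inequality under the two measures, because $\Lambda_T^{\pm1}$ has all moments. Both filters have weakly continuous versions and $W_1$ is weakly lower semicontinuous, so it suffices to use (4.1) at countably many times. Hölder's inequality finishes the proof. ∎

## 5. Preliminary estimates

All estimates in this section are uniform in $y$, which we often omit. Testing (H$_{\rm stat}$) at distance $M_0$ from $z^*(y)$, in the direction of $f(y,z^*(y))$, shows that $|f(y,z^*(y))|\le C$. Define the weight
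$$U_y(z)=\exp\big(\kappa\langle z\rangle^{\alpha\wedge1}\big)\quad(\alpha<2),\qquad U_y(z)=\langle z-z^*(y)\rangle\quad(\alpha=2).$$
For small $\kappa>0$ and $\frac12\le k\le5$, direct differentiation gives
$$\mathcal L_F^yU_y^k\le C-c\langle z\rangle^{-2(1-\alpha)_+}U_y^k.\tag{5.1}$$

Let $\phi_u$ be the flow of $f(y,\cdot)$. By Theorem 1.2 of Menozzi, Pesce and Zhang (2021), the density $k_u$ of $P_u$ satisfies, for $u\le1$ and $j=0,1,2$,
$$k_u(z,z')\ge cu^{-n/2}e^{-C|\phi_u(z)-z'|^2/u},\qquad|\nabla_z^jk_u(z,z')|\le Cu^{-(n+j)/2}e^{-c|\phi_u(z)-z'|^2/u}.\tag{5.2}$$
The constants depend only on the dimension, on the ellipticity and Lipschitz constants, and on a bound for $|f(y,z^*(y))|$. In case (B) we write $\beta=\alpha/(2-\alpha)$.

**Proposition 5.1.** *The invariant law is unique, and $\mu^y(U_y^4)\le C$. If $\mu^y(\theta)=0$, then*
$$|P_u\theta|\le Ce^{-cu}\|\theta/U\|_\infty U\ \text{ in case (A)},\qquad|P_u\theta|\le Ce^{-cu^\beta}\|\theta\|_\infty U\ \text{ in case (B)}.\tag{5.3}$$

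*Proof.* Existence and the moment bound follow from (5.1). The rates are known; see Douc, Fort and Guillin (2009). To make their uniformity in $y$ explicit, we adapt the argument of Hairer and Mattingly (2011).

Write $\|\nu\|_F=|\nu|(F)$, and let $F$ be $U^{1/2}$ or $U$. By (5.1),
$$P_1F\le F-\tilde F+C_1,\qquad\tilde F=c\langle z\rangle^{-2(1-\alpha)_+}F .$$
In case (B) this uses that, with probability at least $\frac12$, the process moves a bounded distance in unit time.

By (5.2), the laws $P_1(z,\cdot)$ and $P_1(z',\cdot)$ share mass $c_1>0$ whenever $\tilde F(z)+\tilde F(z')\le4C_1$. Put $\kappa_1=c_1/C_1$. Distinguishing whether this condition holds, we find for $\nu=\delta_z-\delta_{z'}$ that
$$\|\nu P_1\|_{1+\kappa_1F}\le\|\nu\|_{1+\kappa_1F}-\tfrac12\kappa_1\|\nu\|_{\tilde F}.$$
Integration against $\nu^+\otimes\nu^-$ extends this to every $\nu$ of total mass zero. In case (A) it is a strict contraction.

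In case (B), the choice $F=U$ gives $\|\nu P_k\|_U\le C\|\nu\|_U$. For $F=U^{1/2}$ and $R\ge1$ we have
$$\|\nu\|_{\tilde F}\ge cR^{2\alpha-2}\big(\|\nu\|_F-e^{-cR^\alpha}\|\nu\|_U\big).$$
Iterating gives $\|\nu P_k\|_F\le C(e^{-ckR^{2\alpha-2}}+e^{-cR^\alpha})\|\nu\|_U$. Take $R=k^{1/(2-\alpha)}$. ∎

**Proposition 5.2.** *Start (1.1) at $(x_0,z_0)$. For each $k$ we have $\sup_{t\le T}\mathbb E(|X_t|+|Z_t|)^k\le C_0$. Let $t_1=C\varepsilon(\langle z_0\rangle^2+\tau)$ with $C$ large. For $t\in[t_1,T]$,*
$$\mathbb E\,U(Z_t)^4\le C\ \text{ in case (A) with }\alpha<2,\qquad\mathbb E\,U(Z_t)^2\le C_0/\varepsilon\ \text{ in case (B)}.$$

*Proof.* In case (A) with $\alpha<2$, (5.1) gives $\mathbb E\,U(Z_t)^4\le C+U(z_0)^4e^{-ct/\varepsilon}$. Jensen's inequality then bounds the moments of $Z$.

If $\alpha=2$, then $f\cdot z\le-c|z|^2+C\langle x\rangle^2$. Hence $\mathbb E|Z_t|^k\le C(\langle z_0\rangle^k+\sup_{s\le t}\mathbb E|X_s|^k)$. In both situations Gronwall's lemma bounds the moments of $X$.

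In case (B) the polynomial moments are Proposition 5.3 of INPY, which assumes only (H$_{\rm stat}$), ellipticity and bounded Lipschitz coefficients. By (5.1), $\mathbb E\,U(Z_t)^4\le U(z_0)^4+CT/\varepsilon$. Choose $R^\alpha=C(\langle z_0\rangle^\alpha+|\log\varepsilon|)$ so large that $\mathbb E[U(Z_t)^2;\langle Z_t\rangle>R]\le1$. Then
$$\varepsilon\frac d{dt}\mathbb E\,U(Z_t)^2\le C-cR^{2\alpha-2}\,\mathbb E\,U(Z_t)^2 .$$
Hence $\mathbb E\,U(Z_t)^2\le CR^2$ once $t\ge C\varepsilon R^{2-\alpha}$. ∎

**Proposition 5.3.** *Let $\mu^y(\theta)=0$ and $|\theta|+|\nabla\theta|\le\Theta$, where $\Theta=U$ in case* (A) *and $\Theta$ is bounded in case* (B). *Then*
$$|P_u\theta|+|\nabla P_u\theta|+(u\wedge1)^{1/2}|\nabla^2P_u\theta|\le C\Theta_u.\tag{5.4}$$
*In case* (A), *$\Theta_u=e^{-cu}U$. In case* (B) *there is a fixed integer $k$ such that $\Theta_u=P_{ku}\Theta$ for $u\le1$ and $\Theta_u=P_k|P_{u-1}\theta|$ for $u>1$. In case* (B) *we also have*
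$$\mu^y(\Theta_u)\le Ce^{-cu^\beta}\|\Theta\|_{L^2(\mu^y)}.\tag{5.5}$$
*Finally, in case* (B), *every bounded Lipschitz $F$ satisfies $\|P_uF\|_{BL}\le C\|F\|_{BL}$ and, for $j=1,2$,*
$$|\nabla^jP_uF|\le C\min\big\{(u\wedge1)^{-j/2}P_{u'}|F|,\ (u\wedge1)^{(1-j)/2}\|F\|_{BL}\big\},\tag{5.6}$$
*where $u'=(u-1)_++k(u\wedge1)$.*

*Proof.* Let $G_u$ be the normalized Gaussian kernel in the upper bound of (5.2). For $u\le1$ we have $|\nabla^jP_uF|\le Cu^{-j/2}G_u|F|$. For $j=1,2$ we may first subtract a constant from $F$. The Gaussian $L^1$ Poincaré inequality then gives
$$|\nabla^jP_uF|\le Cu^{(1-j)/2}G_u|\nabla F| .$$

In case (A), $G_uU\le CU$, because $|\phi_u(z)-z^*|\le|z-z^*|\vee M_0$. In case (B) we may replace $\phi_u(z)$ by $z$ in (5.2). Convolving the lower bound $k$ times, with $k$ large, then shows $G_u\le CP_{ku}$.

Writing $P_u=P_1P_{u-1}$ for $u>1$ and using (5.3) proves everything except (5.5). By (5.3), the operator $P_u-\mu^y$ maps $L^\infty$ to $L^1(\mu^y)$ with norm at most $Ce^{-cu^\beta}$. It is also bounded on $L^1(\mu^y)$. Interpolation gives (5.5). ∎

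We need two matrix inequalities. The first is that of Araki and Yamagami (1981). For a probability measure $\nu$ and square integrable matrix valued functions $F,G$,
$$|\nu(FF^*)^{1/2}-\nu(GG^*)^{1/2}|^2\le2\,\nu(|F-G|^2).\tag{5.7}$$

For the second, let $A\ge0$ and $A_0>0$, and work in an eigenbasis of $A_0$ with eigenvalues $\lambda_i$. Then
$$|A^{1/2}-A_0^{1/2}|^2\le4\sum_{i,j}\frac{(A-A_0)_{ij}^2}{\lambda_i+\lambda_j}.\tag{5.8}$$
To see this, solve $QA_0+A_0Q=A-A_0$. Then $(I+Q)A_0(I+Q)=A+QA_0Q$. By (5.7), the square root of this matrix is within $(2\,\mathrm{tr}\,QA_0Q)^{1/2}$ of both $A_0^{1/2}$ and $A^{1/2}$. The sum in (5.8) equals $2\,\mathrm{tr}\,QA_0Q$.

For $0<\varrho\le1$, let $v_i,\lambda_i$ be the eigenvectors and eigenvalues of $\bar a(y)+\varrho^2I$, chosen measurably in $y$. Put
$$\theta^y_{ij}=\frac{v_i\cdot a(y,\cdot)v_j}{\sqrt{\lambda_i+\lambda_j}},\qquad\Theta^y_*=\sum_i\frac{|\sigma(y,\cdot)^*v_i|}{\sqrt{\lambda_i}}.$$
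Then
$$|\theta_{ij}^y|+|\nabla\theta^y_{ij}|\le C\Theta_*^y,\qquad\|\Theta_*^y\|_{L^2(\mu^y)}\le m,\qquad\|\Theta_*^y\|_{BL}\le C/\varrho.\tag{5.9}$$
In case (A), $\Theta_*^y\le C$ as well.

**Proposition 5.4.** *Suppose that $|\theta|+|\nabla\theta|\le\Theta$, with $\Theta=U_y$ in case* (A) *and $\Theta$ bounded in case* (B). *Then*
$$\limsup_{y'\to y}\frac{|\mu^{y'}(\theta)-\mu^y(\theta)|}{|y'-y|}\le C\|\Theta\|_{L^2(\mu^y)}.\tag{5.10}$$
*The functions $\bar b,\bar h,\bar\sigma$ are Lipschitz.*

*Proof.* We may assume $\mu^y(\theta)=0$. By invariance of $\mu^{y'}$ and (5.4),
$$|\mu^{y'}(\theta)|=\Big|\int_0^\infty\mu^{y'}\big((\mathcal L_F^{y'}-\mathcal L_F^y)P^y_u\theta\big)du\Big|\le C|y'-y|\int_0^\infty(1+u^{-1/2})\,\mu^{y'}(\Theta_u)\,du .$$
This settles case (A). In case (B), together with (5.3), it first shows that $\mu^y$ is weakly continuous in $y$. Each $\Theta_u$ is bounded and continuous, so dominated convergence and (5.5) give (5.10).

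Applying (5.10) to $b(y,\cdot)-\bar b(y)$ and $h(y,\cdot)-\bar h(y)$ shows that $\bar b$ and $\bar h$ are Lipschitz. Next compare $(\bar a(y')+\varrho^2I)^{1/2}$ with $(\bar a(y)+\varrho^2I)^{1/2}$. Replacing $a(y',\cdot)$ by $a(y,\cdot)$ costs $C|y'-y|$ by (5.7). Replacing $\mu^{y'}$ by $\mu^y$ costs $(C+o(1))|y'-y|$ by (5.8)–(5.10). So $(\bar a+\varrho^2I)^{1/2}$ is Lipschitz uniformly in $\varrho$. Let $\varrho\to0$. ∎

## 6. Proof of the main result

Until the proof of Theorem 3.1, the function $h$ is bounded and the initial condition is a point. Put
$$S=\nabla\log p,\qquad\mathcal I=\int p|S|^2dy,\qquad\mathcal D=\int p\,|\nabla S\,\bar\sigma|^2dy .$$
By (3.1), $|\nabla^kS|\le C_kr^{-1-k}$. In particular $\mathcal I\le Cr^{-2}$. By (2.1),
$$dp=\dot p\,dt+p\,(\hat h-\pi_t(h))\cdot dI,\qquad\dot p=\tfrac12\nabla^2:[a]-\operatorname{div}[b].$$

**Lemma 6.1.** $\displaystyle\mathbb E\int_0^T\mathcal D_t\,dt\le C_0r^{-2}+Cr^{-4}\,\mathbb E\,\mathcal E_T$.

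*Proof.* The first variation of $\mathcal I$ is $\Phi=-2\operatorname{div}S-|S|^2$, and $|\nabla^k\Phi|\le C_kr^{-2-k}$. Its second variation in the direction $u$ is $2\int p|\nabla(u/p)|^2$. Apply Itô's formula to $|\nabla p|^2/p$ at each $y$, and integrate. This gives
$$\frac d{dt}\mathbb E\,\mathcal I=\mathbb E\int p\big(\tfrac12\hat a:\nabla^2\Phi+\hat b\cdot\nabla\Phi+|\nabla\hat h|^2\big)dy.\tag{6.1}$$
The last term is at most $Cr^{-2}\mathbb E|h(X_t,Z_t)|^2\le C_0r^{-2}$.

*Step 1: the averaged coefficients.* Mollify $\bar b,\bar\sigma$ at scale $r$ to obtain $b_r,\sigma_r$. These differ from $\bar b,\bar\sigma$ by $O(r)$, and their derivatives of order $k\ge1$ are $O(r^{1-k})$. Integration by parts gives
$$\int p\,b_r\cdot\nabla\Phi=-2\int p\big(S\cdot\nabla\operatorname{div}b_r+S\cdot(\nabla b_r)S\big)\le Cr^{-2}.$$

Let $\varsigma$ be a column of $\sigma_r$, and let $p^\lambda$ be the image of $p$ under $y\mapsto y+\lambda\varsigma(y)$. Changing variables,
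$$\mathcal I(p^\lambda)=\int p\,\big|(I+\lambda\nabla\varsigma)^{-*}\big(S-\nabla\log\det(I+\lambda\nabla\varsigma)\big)\big|^2dy .$$
So its second derivative at $\lambda=0$ is $O(r^{-2})$. On the other hand, at $\lambda=0$ we have $\partial_\lambda p^\lambda=-\operatorname{div}(\varsigma p)$ and $\partial_\lambda^2p^\lambda=\nabla^2:(\varsigma\varsigma^*p)$. The same derivative therefore equals
$$\int p\,\varsigma\cdot\nabla^2\Phi\,\varsigma+2\int p\,|\nabla(\varsigma\cdot S+\operatorname{div}\varsigma)|^2 .$$
Summing over the columns yields
$$\tfrac12\int p\,\sigma_r\sigma_r^*:\nabla^2\Phi\le Cr^{-2}-\tfrac12\mathcal D .$$

*Step 2: a Bernstein inequality.* We claim that
$$\|\nabla^2\Phi\,\bar\sigma\|_{L^2(p)}\le Cr^{-2}(\mathcal D^{1/2}+r^{-1}).\tag{6.2}$$
Fix $y$, let $\varsigma$ be a column of the constant matrix $\bar\sigma(y)$, and put $w=\varsigma\cdot S$. Since $\varsigma\cdot\nabla\Phi=-2\Delta w-2S\cdot\nabla w$,
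$$|\nabla^2\Phi(y)\varsigma|\le C\sum_{k=1}^3r^{k-3}|\nabla^kw(y)| .$$
The function $(w-w(y))p=\varsigma\cdot\nabla p-w(y)p$ satisfies the reproducing formula (3.2). Dividing by $p$ and using (3.1), we get
$$|\nabla^kw(y)|\le Cr^{-k}\int\langle v\rangle^{-3M}|w(y+rv)-w(y)|\,dv .$$
As $\bar\sigma$ is Lipschitz,
$$|w(y+rv)-w(y)|\le r|v|\int_0^1|\nabla S\,\bar\sigma|(y+\lambda rv)\,d\lambda+C|v|^2 .$$
By (3.1), translation by $\lambda rv$ has norm at most $C\langle v\rangle^{M/2}$ on $L^2(p)$. Minkowski's inequality now proves (6.2).

*Step 3: the perturbation.* Write $\hat a^{1/2}=\sigma_r+Q$. Then $\|Q\|^2_{L^2(p)}+\|\hat b-b_r\|^2_{L^2(p)}\le C(e+r^2)$. The remaining part of (6.1) is at most
$$\int p\big(|Q||\nabla^2\Phi\,\sigma_r|+|Q|^2|\nabla^2\Phi|+|\hat b-b_r||\nabla\Phi|\big)\le\tfrac14\mathcal D+Cr^{-4}e+Cr^{-2},$$
by (6.2) and Young's inequality. Integrate (6.1) in time and use $0\le\mathcal I\le Cr^{-2}$. ∎

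Let $\tilde\sigma=\bar\sigma$ in case (A) and $\tilde\sigma=\sigma$ in case (B). For symmetric matrices $A$, put
$$\Gamma(y,A)=\big\|\tilde\sigma(y,\cdot)^*A\,\tilde\sigma(y,\cdot)\big\|_{L^2(\mu^y)}.$$
In both cases
$$\Gamma(y,A)\le C|A\bar\sigma(y)|,\qquad|\mu^y(\theta a(y,\cdot)):A|\le C\|\theta\|_{L^2(\mu^y)}\Gamma(y,A).\tag{6.3}$$

**Lemma 6.2.** *The function $\Gamma(\cdot,A)$ is $C|A|$-Lipschitz, and*
$$\int p\,\Gamma(y,\nabla^2p/p)^2dy\le C(\mathcal D+r^{-2}).$$

*Proof.* The function $|\tilde\sigma^*A\tilde\sigma|^2$ and its gradient in $(y,z)$ are bounded by $C|A||\tilde\sigma^*A\tilde\sigma|$. Hence $|\nabla_y\Gamma^2|\le C|A|\Gamma$. In case (B) this uses (5.10), and in case (A) the integrand does not depend on $z$. The first claim follows.

Since $\nabla^2p/p=\nabla S+S\otimes S$, by (6.3) it remains to treat $S\otimes S$. For $s\in\mathbb R^m$ put
$$\Xi(y,s)=\mu^y\big(|\tilde\sigma^*s|^2\tilde\sigma\tilde\sigma^*s\big),$$
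so that $s\cdot\Xi=\Gamma(y,s\otimes s)^2$. The integrand and its gradient in $(y,z)$ are bounded by $C|s||\tilde\sigma^*s|^2$. As before, it follows that $|\nabla_y\Xi|\le C|s|\Gamma(y,s\otimes s)$. By Cauchy–Schwarz, $|\nabla_s\Xi:A|\le C\Gamma(y,s\otimes s)\Gamma(y,A)$. Therefore
$$\int p\,\Gamma(y,S\otimes S)^2=-\int p\operatorname{div}\big(\Xi(y,S(y))\big)\le C\int p\,\Gamma(y,S\otimes S)\big(|S|+\Gamma(y,\nabla S)\big).$$
Cauchy–Schwarz and (6.3) complete the proof. ∎

We next measure how far the conditional law of $Z_t$ is from equilibrium. We use test functions of $z$ that depend measurably on a base point $y$.

In case (A), let $\mathcal A$ consist of the single family $(U_y)$. In case (B), let $\mathcal A$ consist of all families $\Theta^y\ge0$ with
$$\|\Theta^y\|_{L^2(\mu^y)}\le1,\qquad\|\Theta^y\|_{BL}\le1/r .$$
Let $\mathcal B$ be the set of families with $\mu^y(\theta^y)=0$ and $|\theta^y|+|\nabla\theta^y|\le\Theta^y$ for some $\Theta\in\mathcal A$.

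By Proposition 5.3, if $\theta\in\mathcal B$, then $P^y_u\theta^y$ and the centered entries of $a(y,\cdot)P^y_u\theta^y$ belong to $C\mathcal B$. We now fix $\tau$. In case (A) we require $P_\tau\mathcal B\subset\frac18\mathcal B$. In case (B) we require $e^{-c\tau^\beta}\le\varepsilon^2$ in (5.3).

For $F=F(x,y,z)$, evaluate $[F]_t$ and $p_t$ at the point $y+rv$. Derivatives act on this evaluation point, with the base point $y$ held fixed. Define
$$\|u\|_t^2=\mathbb E\iint\frac{|u(y,v)|^2}{p_t(y+rv)}\,\gamma(v)\,dv\,dy,\qquad J_t=\sup_{\theta\in\mathcal B}\|[\theta]\|_t .$$
The function $J$ is lower semicontinuous by Fatou's lemma, hence measurable. Cauchy–Schwarz and $\gamma*\gamma\le C\gamma$ give
$$\|[F]\|_t^2\le C\,\mathbb E\int\gamma_r(y-X_t)F(X_t,y,Z_t)^2dy.\tag{6.4}$$
Formulas (3.1), (3.2) and Minkowski's inequality give
$$\|\nabla^k[F]\|_t\le C_kr^{-k}\|[F]\|_t,\qquad\mathbb E\int\frac{[F]_t(y)^2}{p_t(y)}dy\le C\|[F]\|_t^2.\tag{6.5}$$

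Let $t_0=t_1+5\delta$ and $\kappa_r(u)=r^{-m}\langle u/r\rangle^{4-M}$.

**Lemma 6.3.** *For $t\in[t_0,T]$ and $\Theta\in\mathcal A$,*
$$\mathbb E\int\kappa_r(y-X_t)\,\Theta^y(Z_t)^2dy\le C_0 .$$
*In case* (A) *the same holds with $\Theta^4$ in place of $\Theta^2$. In particular, $J_t\le C_0$.*

*Proof.* Case (A) follows from Proposition 5.2. When $\alpha=2$ we use $U_y(z)\le C(1+|z|+|x|+|y-x|)$.

In case (B), let $\mathsf m(t)$ be the supremum of $\mathbb E\int\kappa_r(y-X_s)F^y(Z_s)dy$ over $s\in[t,T]$ and over families $F^y\ge0$ with $\mu^y(F^y)\le1$ and $\|F^y\|_{BL}\le r^{-2}$. Clearly $\mathsf m\le Cr^{-2}$.

Let $t\ge t_1+\delta$. Apply Itô's formula to $\kappa_r(y-X_s)P^y_{(t-s)/\varepsilon}F^y(Z_s)$ on $[t-\delta,t]$. The slow generator maps $\kappa_r$ to a function bounded by $Cr^{-2}\kappa_r$, and $\delta\le r^2$. Hence $\mathbb E\int\kappa_rF^y(Z_t)dy$ is at most
$$C\,\mathbb E\!\int\!\kappa_rP_\tau F(Z_{t-\delta})\,dy+C\int_0^\tau\!\mathbb E\!\int\!\kappa_r|X-y|\big(|\nabla P_uF|+|\nabla^2P_uF|\big)(Z)\,dy\,du .$$
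In the last integral, $X$ and $Z$ are taken at time $t-\varepsilon u$. We bound the contributions separately.

- By (5.3), $P_\tau F\le1+C\varepsilon U$. So the first term is at most $C_0$, by Proposition 5.2.
- The range $u\le r^4$ contributes at most $C$, by the second bound in (5.6).
- For $u>r^4$ use the first bound in (5.6), and note that $\int_{r^4}^\tau(u\wedge1)^{-1}du\le C\tau$. The region $|X-y|\le r^{1/2}$ contributes at most $Cr^{1/2}\tau\,\mathsf m(t-\delta)$.
- For $u>r^4$, the region $|X-y|>r^{1/2}$ contributes at most $C\tau r^{-2}r^4$, by the decay of $\kappa_r$.

Thus $\mathsf m(t)\le C_0+Cr^{1/2}\tau\,\mathsf m(t-\delta)$. Five iterations give $\mathsf m(t_0)\le C_0$. Take $F=\Theta^2/2$. ∎

**Lemma 6.4.** *For large $K$ and $t\in[t_0+\delta,T]$,*
$$J_t\le\tfrac14J_{t-\delta}+\frac C\delta\big(K^{-1}+r^{1/2}\tau\big)\int_{t-\delta}^tJ_s\,ds+C\int_{t-\delta}^t(\mathbb E\mathcal D_s)^{1/2}ds+C_0r .$$

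*Proof.* Fix $\theta\in\mathcal B$. For $s\in[t-\delta,t]$ put
$$u=(t-s)/\varepsilon,\qquad\theta_s=P^y_u\theta^y,\qquad\hat\theta=[\theta_s]/p .$$
By (2.1), the drift of $[\theta_s]$ is
$$\mathsf A=\varepsilon^{-1}[(\mathcal L_F^x-\mathcal L_F^y)\theta_s]+\tfrac12\nabla^2:[a\theta_s]-\operatorname{div}[b\theta_s].$$
By Itô's formula, the drift of $[\theta_s]^2/p$ is
$$2\hat\theta\,\mathsf A-\hat\theta^2\dot p+\big|[h\theta_s]-\hat\theta[h]\big|^2/p .$$

Let $\Upsilon=1+|b|+|h|$. Then
$$\|[\Upsilon|\theta_s|]\|_s+\|\hat\theta[\Upsilon]\|_s\le C_0 .$$
In case (B) this follows from Lemma 6.3, because $\Upsilon$ is bounded. In case (A), Jensen's inequality bounds both integrands by $[\theta_s^4]+[\Upsilon^4]$, and we use Lemma 6.3 and Proposition 5.2.

Also $|\dot p|\le Cr^{-2}p+Cr^{-1}[\Upsilon]$. So $\mathsf n(s)=\|[\theta_s]\|_s$ satisfies
$$(\mathsf n^2)'\le Cr^{-2}\mathsf n^2+2\mathsf n\big(\|\mathsf A\|_s+C_0/r\big)+C_0 .$$
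Choose $K$ so that $e^{C\delta/r^2}=e^{C/K}\le2$. Since $\delta/r\le\sqrt\delta\le r$, Gronwall's lemma gives
$$\mathsf n(t)\le2\,\mathsf n(t-\delta)+2\int_{t-\delta}^t\|\mathsf A\|_s\,ds+C_0r.\tag{6.6}$$
In case (A), $\mathsf n(t-\delta)\le\frac18J_{t-\delta}$ by the choice of $\tau$. In case (B), $|P_\tau\theta|\le C\varepsilon^{3/2}U$, so $\mathsf n(t-\delta)\le C_0\varepsilon$ by Proposition 5.2. It remains to estimate $\mathsf A$.

*The slow terms.* By (3.1), $\|\operatorname{div}[b\theta_s]\|_s\le C_0/r$. Decompose
$$a(x,z)\theta_s=\big(a(x,z)-a(y,z)\big)\theta_s+\vartheta+\mu^y\big(a(y,\cdot)\theta_s\big),$$
where the entries of $\vartheta$ lie in $C\mathcal B$. The three parts contribute to $\|\nabla^2:[a\theta_s]\|_s$ as follows.

- The first gives at most $Cr^{-2}\|[|x-y||\theta_s|]\|_s\le C_0/r$, by (3.1), (6.4) and Lemma 6.3.
- The second gives at most $Cr^{-2}J_s$, by (6.5).
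- The third gives $\|\mu^y(a\theta_s):\nabla^2p\|_s$. Apply (6.3), and move the first argument of $\Gamma$ from $y$ to $y+rv$ at a cost $C|v|/r$. Lemma 6.2 then yields the bound $C((\mathbb E\mathcal D_s)^{1/2}+r^{-1})$.

*The fast term.* By (5.4), its norm is at most
$$C\varepsilon^{-1}(1+u^{-1/2})\,\|[|x-y|\Theta_u]\|_s .$$
By Lemma 6.3, the last norm is at most $C_0re^{-cu}$ in case (A), and at most $C_0r$ in case (B).

In case (B) we need a better bound for $u>1$. Then $\Theta_u-\mu^y(\Theta_u)\in C\mathcal B$ by (5.6). Two applications of Cauchy–Schwarz, followed by Lemma 6.3 and (5.5), give
$$\|[|x-y|\Theta_u]\|_s^2\le\|[|x-y|^2\Theta_u]\|_s\,\|[\Theta_u]\|_s\le C_0r^2\big(e^{-cu^\beta}+J_s\big).$$
By Young's inequality,
$$\|[|x-y|\Theta_u]\|_s\le C_0r\big(e^{-cu^\beta}+r^{1/2}\big)+r^{1/2}J_s .$$
Since $r^{1/2}\tau\le1$, in both cases the fast term integrates over $[t-\delta,t]$ to at most
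$$C_0r+Cr^{1/2}\varepsilon^{-1}\int_{t-\delta}^tJ_s\,ds .$$
Insert these bounds in (6.6) and take the supremum over $\theta$. ∎

*Proof of Proposition 3.3.* Take the $L^2(t_0+\delta,T)$ norm in Lemma 6.4, and use $J\le C_0$ on $[t_0,t_0+\delta]$. For large $K$ and small $\varepsilon$, the terms containing $J$ can be absorbed. Thus
$$\int_{t_0}^TJ_t^2dt\le C_0r^2+C\delta^2\,\mathbb E\int_0^T\mathcal D_t\,dt.\tag{6.7}$$

We claim that $\mathbb Ee_t\le C(r^2+J_t^2)$. In $\hat b(y)$, $\hat h(y)$ and $\hat a(y)^{1/2}$, first replace the argument $x$ of the coefficients by $y$. By the Lipschitz property and (5.7), this costs $C\int[|x-y|^2](y)\,dy=Cr^2$.

The components of $b(y,\cdot)-\bar b(y)$ and $h(y,\cdot)-\bar h(y)$ lie in $C\mathcal B$, so (6.5) handles these terms. For the covariance, add $r^2I$ to both matrices, at a further cost $Cr^2$, and apply (5.8). By (5.9) with $\varrho=r$, the centered functions $\theta^y_{ij}$ lie in $C\mathcal B$. Another use of (6.5) proves the claim.

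Always $\mathbb Ee_t\le C_0$, and $t_0\le C_0\delta$. Combining the claim with (6.7) and Lemma 6.1,
$$\mathbb E\,\mathcal E_T\le C_0r^2+C\delta^2\big(C_0r^{-2}+r^{-4}\mathbb E\,\mathcal E_T\big)\le C_0r^2+CK^{-2}\,\mathbb E\,\mathcal E_T .$$
Fix $K$ so large that $CK^{-2}\le\frac12$. In case (A), boundedness of $h$ was used only to justify Itô's formula, so no constant depends on $\|h\|_\infty$. ∎

*Proof of Theorem 3.1.* First let $h$ be bounded. The expression in parentheses in $e_t$ is convex in $(\hat b,\hat h,\hat a)$, because the matrix square root is operator concave. So by Jensen's inequality, its mean increases if we also condition on the whole past up to a time $s\le t$. The Markov property and Proposition 3.3 then give
$$\mathbb E[\mathcal E_T-\mathcal E_s\mid\mathcal Y_s]\le Cr^2\pi_s(F),\qquad F=(1+|x|+|z|)^{k_0},\tag{6.8}$$
for some $k_0$. In particular $\mathbb E\,\mathcal E_T\le Cr^2$.

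Put $F^*=\sup_{s\le T}\pi_s(F)$. The signal is independent of $Y$ under $\mathbb P$, so
$$\pi_s(F)\le\mathbb E_{\mathbb P}[D_s^{-1}\mid\mathcal Y_s]\ \mathbb E_{\mathbb P}[D_s^2\mid\mathcal Y_s]^{1/2}\ \big(\mathbb EF(X_s,Z_s)^2\big)^{1/2}.$$
By Doob's inequality and Proposition 5.2, all moments of $F^*$ are bounded uniformly in $\varepsilon$.

For an integer $k\ge2$, (6.8) gives, as in Garsia's lemma,
$$\mathbb E\,\mathcal E_T^k=k\,\mathbb E\int_0^T(\mathcal E_T-\mathcal E_s)\,d\mathcal E_s^{k-1}\le Ckr^2\,\mathbb E\big[F^*\mathcal E_T^{k-1}\big].$$
The left side is finite, since $e_t\le C\pi_t(1+|x|^2+|z|^2)$. Hence $\|\mathcal E_T\|_{L^k}\le C_kr^2$, and Proposition 4.2 proves part 1.

For part 2, let $h_j$ be the projection of $h$ onto the ball of radius $j$. The bound $\mathbb E\,\mathcal E_T\le Cr^2$ and the second claim of Proposition 4.2 prove part 2 for $h_j$, uniformly in $j$.

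Fix $\varepsilon$ and $t$. Under $\mathbb P$, the likelihoods built from $h_j$ and from its average converge in probability to those built from $h$ and $\bar h$. All of them have mean one, so by Scheffé's lemma they converge in $L^1$. Along a subsequence, both filters and the density $\mathbb E_{\mathbb P}[D_t\mid\mathcal Y_t]$ therefore converge almost surely. Fatou's lemma concludes the proof. ∎

## 7. Optimality of the rates

When $h=0$, the two filters are the laws of $X_t$ and $X^0_t$.

For part 1 of Theorem 3.2, take $b=z$, $\sigma=0$, $f=-z$, $g=\sqrt2$ and $X_0=Z_0=0$. Then $X_1^0=0$, while $X_1$ is centered Gaussian with variance asymptotic to $2\varepsilon$. Test with $|x|\wedge1$. The same example shows that there is no convergence in total variation, and that Hölder test functions of exponent $\theta<1$ give only $\varepsilon^{\theta/2}$.

For part 2, we construct a fast motion that rarely enters a certain region but then stays there for a long time. Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For large $R$ put
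$$L=\alpha R^\alpha/16,\qquad H=192/\alpha,\qquad\ell(z)=z_2+(z_1-3R)L/R,$$
$$\sigma_R=\chi(z_1-R)\chi(\ell),\qquad\chi_R=\sigma_R\,\chi(4L-z_2).$$
With $\phi(z_1)=\langle z_1\rangle^\alpha$, let $g=\sqrt2I$ and
$$f_R=\Big(-\phi'(z_1),\ \chi_R-(1-\chi_R)Hz_2/\langle z_2\rangle\Big).\tag{7.1}$$
All derivatives of $f_R$ and $\sigma_R$ are bounded uniformly in $R$.

On the support of $\chi_R$ we have $z_1\ge R$, $|z_2|\le z_1$ and
$$f_R\cdot z\le-\tfrac\alpha2z_1^\alpha+4L\le-\tfrac\alpha4z_1^\alpha .$$
Off that support the recurrence condition is clear. So (H$_{\rm stat}$) holds uniformly in $R$. It still holds if $\chi_R$ is multiplied by any number in $[0,1]$.

Let $Z=(Z^1,Z^2)$ be the stationary diffusion with these coefficients, on the fast time scale, and let $\mu_R$ be its law.

**Lemma 7.1.** *For large $R$ there is $t_R\in[R^2,e^{5R^\alpha}]$ such that*
$$\mathbb Q\big(\sigma_R(Z_u)=0\text{ for all }u\le t_R\big)\ge\tfrac12,\qquad\mu_R(\sigma_R^2)\ge cR^{2-\alpha}/t_R .$$

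*Proof.* Let $\varrho$ be the hitting time of $\{z_1\ge R,\ \ell\ge0\}$, and let $t_R$ be a median of $\varrho$. The first inequality is then immediate.

The process $Z^1$ is autonomous. Until time $\varrho$, the process $Z^2$ agrees with a one-dimensional diffusion $\tilde Z^2$ with drift $-Hz_2/\langle z_2\rangle$. Put $t_*=e^{5R^\alpha}$. Each of the following events has probability tending to one as $R\to\infty$.

- $|Z_0|\le R^{\alpha/2}$. This follows from Proposition 5.1.
- $Z^1<R$ up to time $R^2$, and $|\tilde Z^2|<L$ up to time $t_*$. Indeed, the respective generators map $e^{\phi/2}$ and $e^{H\langle z_2\rangle/2}$ to functions bounded above. Use optional stopping and $HL/2=6R^\alpha$.
- $Z^1$ reaches $4R$ before time $t_*$. Indeed, from a point $|z_1|\le R$ the mean hitting time is
$$\int_{z_1}^{4R}e^{\phi(s)}\int_{-\infty}^se^{-\phi(s')}ds'\,ds\le CRe^{4R^\alpha}.$$

On these events $R^2\le\varrho\le t_*$. Moreover $Z^1_\varrho>2R$, because $\ell(Z_\varrho)\ge0$ and $Z^2_\varrho<L$. Hence $t_R\in[R^2,t_*]$, and the event $\{\varrho\le t_R,\ Z^1_\varrho>2R\}$ has probability at least $\frac14$.

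Condition on this event. With probability at least $c$ we have $\ell(Z_{\varrho+1})\ge2$, because the drift is bounded and the noise is nondegenerate. With probability tending to one, $Z^1$ stays above $R+1$ for a time $R^{2-\alpha}/2$. Indeed, its drift there is at least $-R^{\alpha-1}$, and the noise over that time is $o(R)$.

On $\{z_1\ge R+1,\ 1\le\ell\le L\}$ we have $\chi_R=1$, so $\ell(Z)$ has drift at least $\frac12$. The generator therefore maps $e^{-\ell/8}$ to a function that is at most $Ce^{-L/8}$ on $\{z_1\ge R+1,\ \ell\ge1\}$. Starting from $\ell\ge2$, the probability that $\ell$ falls to $1$ within time $R^2$, before $Z^1$ falls to $R+1$, is at most
$$e^{-1/8}+CR^2e^{-L/8}.$$

So with probability at least $c$, we have $\sigma_R(Z)=1$ during a time at least $R^{2-\alpha}/4$ inside $[0,2t_R]$. By stationarity, $2t_R\,\mu_R(\sigma_R^2)\ge cR^{2-\alpha}$. ∎

*Proof of Theorem 3.2, part 2.* Choose $R_j\to\infty$ so quickly that $\varepsilon_j=1/t_{R_j}$ satisfies $\tilde\omega(\varepsilon_j)\le4^{-j}\omega(\varepsilon_j)$. Let $\psi_0$ be a smooth function with values in $[0,1]$, support in $(-\frac12,\frac12)$, and $\psi_0(0)=1$.

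Define $f$ by (7.1), with $\chi_R$ replaced by $\sum_j\psi_0(x_2-j)\chi_{R_j}$. Let $g=\sqrt2I$, $b=0$, $h=0$ and
$$\sigma(x,z)=\Big(\sum_j\psi_0(x_2-j)\sigma_{R_j}(z),\ 0\Big)^*.$$
With probability $2^{-j}$, $j\ge1$, take $X_0=(0,j)$ and $Z_0\sim\mu_{R_j}$. All the hypotheses hold, and the second slow coordinate is constant in time.

Condition on this coordinate being $j$, and take $\varepsilon=\varepsilon_j$. By Lemma 7.1, the first coordinate of $X_1$ vanishes with probability at least $\frac12$. The first coordinate of $X^0_1$ is centered Gaussian with variance
$$\lambda_j=\mu_{R_j}(\sigma_{R_j}^2)\ge c\,\varepsilon_jR_j^{2-\alpha}\ge c\,\omega(\varepsilon_j)^2,$$
since $|\log\varepsilon_j|\le5R_j^\alpha$.

Put $\rho_j=\sqrt{\lambda_j}/2$ and $\varphi_j(x)=\psi_0(x_2-j)(\rho_j-|x_1|)_+$. Then $\|\varphi_j\|_{BL}\le C$, and
$$\pi_1^{\varepsilon_j,x}(\varphi_j)-\pi^0_1(\varphi_j)\ge2^{-j}\Big(\frac{\rho_j}2-\frac{\rho_j^2}{\sqrt{2\pi\lambda_j}}\Big)\ge2^{-j}\frac{\rho_j}4\ge c\,2^j\,\tilde\omega(\varepsilon_j).\qquad∎$$

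## 8. Conclusion and future directions

Under the recurrence condition of INPY, the optimal Wasserstein rate for the homogenized filter is $\sqrt\varepsilon\,|\log\varepsilon|^{1/\alpha-1/2}$, and Lipschitz coefficients suffice to attain it. The logarithm comes from rare long excursions of the fast motion, which carry all of the slow noise in some direction. Condition (A) removes it and admits linear models. For smooth coefficients and a fixed $C^4_b$ test function, the estimate of INPY has no logarithm. Theorem 3.2 shows that this feature cannot be kept in $d_{BL}$.

Several questions remain. We have not determined the optimal rate in the subclass where $a\le C\bar a$ but $\alpha<1$. For unbounded $h$ we obtained only a mean square bound in $d_{BL}$. Finally, the constants depend on $T$, and removing this dependence would require a stability property of the filter.
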